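\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\tu}{\widetilde u}
\newcommand{\tK}{\widetilde K}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\triv}{\mathrm{triv}}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
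\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Rank one DR hierarchies and the Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak and Rossi proved that the double ramification (DR) hierarchies of rank one F-CohFTs and partial CohFTs are deformations of the Riemann hierarchy in normal and standard form, and they computed the coefficients which show that the free parameters take all constant values. We give a simpler proof, which uses no Hodge integral of genus greater than one. The part of the first flow that is linear in the parameters of the $R$-matrix is a bilinear expression in the KdV densities, and the generating series of these densities is an average over the Brownian bridge. All the coefficients are read off from these two formulas. We also prove the theorem on the generalized standard form without the Darboux theorem.
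\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Two conjectures describe the integrable dispersive deformations of the Riemann hierarchy
$$
\frac{\d u}{\d t_d}=\frac{u^d}{d!}u_x,\qquad d\ge 0.
$$
Dubrovin, Liu, Yang and Zhang \cite{DLYZ16} predicted that a tau-symmetric deformation has a \emph{standard form}, determined by the coefficients of $u_x^2$ and of $u_{xx}^g$, $g\ge2$, in its first Hamiltonian. Arsie, Lorenzoni and Moro \cite{ALM15b} predicted that a deformation by conservation laws with nonzero dispersion, written in \emph{normal form}, is determined by the coefficients of $u_{xx},u_{xxxx},\ldots$ in its first flux.

\medskip

The main result of Buryak and Rossi \cite[Theorems~3.9 and~4.4]{BR25} is that rank one DR hierarchies are already in these forms, and that the distinguished coefficients depend on the parameters of the theory in a triangular way, with explicit nonzero diagonal entries. Hence all constant values with nonzero dispersion occur, and the DR hierarchies are universal if the conjectures hold. This result is used in \cite{BXY26}, and it is the existence half of the recent proof of Hodge universality at nonzero dispersion \cite{HI26}. The latter paper also constructs first order Hamiltonian deformations of KdV algebraically, but it takes the theorem of Buryak and Rossi as an input.

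\medskip

In \cite{BR25} the diagonal entries come from three unrelated computations. The first solves a recursion for three-point DR integrals. The second uses the push-forward of the DR cycle to $\oM_{g,1}$, the values of $\int\lambda_g\psi_1^{2g-2}$, and a convolution identity for Bernoulli numbers. The third uses \cite[Proposition~8.3]{BDGR20} and the values of $\int\lambda_g\lambda_{g-1}\lambda_{g-2}$.

\medskip

We prove both theorems in full (Theorems~\ref{theorem:F} and~\ref{theorem:partial}) from two formulas. Let $H(z)$ be the generating series of the DR densities of the KdV hierarchy, and let $L(H(z))$ be its linearization. First, the derivatives of the first flux with respect to all the parameters, taken at the KdV point, are encoded in the single expression $L(H(z))^\dagger H(-z)$ (Lemma~\ref{lemma:bilinear}). Second, $H(z)$ is a Gaussian average (Corollary~\ref{corollary:average}). The three entries then come from Euler's beta integral and Euler's product for the sine, and the theorem for partial CohFTs follows from the one for F-CohFTs. From intersection theory we use Hain's formula, the splitting of the DR cycle at a separating node, and the recursion for the KdV densities. This recursion is a form of \cite[Theorem~4]{BSSZ15}, which is also an input in \cite{BR25}. Mumford's formula only serves to match the parameters of the two theorems.

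\medskip

Several ingredients have earlier sources. The proof that the flux is in normal form follows \cite{BDGR20,BR25}, and we include a short proof of the divisibility property \cite[Lemma~5.1]{BDGR18} on which it rests. The cases $n\le2$ of Proposition~\ref{proposition:torus} are in \cite{BR25}; see also \cite[Proposition~3.1]{BSS25}. Converting boundary classes into a bilinear expression is the idea by which Mumford's formula becomes a differential equation in \cite{FP00}. Our Gaussian average is known in physics, as the density over the centre of mass of a path \cite{FK86} and in the worldline expansion of the heat trace \cite{FSS94}. We have not seen it identified with the DR densities.

\medskip

Section~\ref{section:preliminaries} collects the definitions and the quoted results. Section~\ref{section:KdV} computes $H(z)$. Section~\ref{section:F} treats F-CohFTs, and Section~\ref{subsection:Hodge} treats partial CohFTs. Section~\ref{subsection:generalized}, which is not needed for the two main theorems, reproves the other result of \cite{BR25} used in \cite{HI26}: the existence and uniqueness of the generalized standard form.

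\medskip

\noindent{\bf Notation and conventions.}
\begin{itemize}
\item We write $[n]:=\{1,\ldots,n\}$ and $a_I:=(a_i)_{i\in I}$. The points of $\oM_{g,n+1}$ are labelled $0,1,\ldots,n$, and $a_0$ always stands for $-(a_1+\cdots+a_n)$. Sums over moduli spaces include only the stable ones. The part of a class $\omega$ in $H^{2l}$ is $[\omega]_l$.

\smallskip

\item $\cP_k$ is the set of partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $k$. The number of parts is $l(\lambda)$, and $m_1(\lambda)$ of them are equal to $1$. The subset $\cP'_k$ is defined by $l(\lambda)\ge2$, $\lambda_1=\lambda_2$ and $m_1(\lambda)=0$.

\smallskip

\item We put $u_k:=\d_x^ku$, $u_\lambda:=\prod_iu_{\lambda_i}$ and $\cB:=\mbC[u_2,u_3,\ldots]$.
\end{itemize}

\section{Preliminaries}\label{section:preliminaries}

\subsection{Differential polynomials and their symbols}

Let $\cA_u:=\mbC[[u]][u_1,u_2,\ldots]$ and $\hcA_u:=\cA_u[[\eps]]$, graded by $\deg u_k=k$ and $\deg\eps=-1$. The local functional $\of=\int f\,dx$ is the class of $f$ modulo total derivatives and constants. We set
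$$
D_f:=\sum_k(\d_x^kf)\frac{\d}{\d u_k},\qquad L(f):=\sum_k\frac{\d f}{\d u_k}\d_x^k,\qquad L(f)^\dagger:=\sum_k(-\d_x)^k\circ\frac{\d f}{\d u_k}.
$$
The variational derivative is $\frac{\delta\of}{\delta u}=L(f)^\dagger(1)$, and it determines $\of$.

\medskip

Following \cite{GD75}, the \emph{symbols} of $f$ are the symmetric series $f_n(a_1,\ldots,a_n)$ such that $f$ is obtained from $\sum_nf_n/n!$ by replacing $a_1^{d_1}\cdots a_n^{d_n}$ in $f_n$ with $u_{d_1}\cdots u_{d_n}$. The operator $-\d_x$ multiplies the $n$-th symbol by $a_0$. Hence
\begin{equation}\label{eq:adjoint}
\big(L(f)^\dagger h\big)_n=\sum_{I\sqcup J=[n]}f_{|I|+1}(a_0,a_I)\,h_{|J|}(a_J).
\end{equation}
We also note that
\begin{equation}\label{eq:top}
\Coef_{u_4u_2^{g-2}}\frac{\delta\of}{\delta u}=g(g-1)\,\Coef_{u_2^g}f\qquad\text{for $f\in\cB$ and $g\ge2$}.
\end{equation}
Indeed, $u_2^g$ is the only monomial in $\cB$ of degree $2g$ with $g$ factors, and its variational derivative is $g\,\d_x^2(u_2^{g-1})$. In particular, for $f\in\cB$ the coefficient of $u_2^g$ depends only on $\of$.

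\subsection{DR cycles, F-CohFTs, and the DR hierarchies}

Put $\Omega_g(a_0,\ldots,a_n):=\lambda_g\DR_g(a_0,\ldots,a_n)$. Hain's formula \cite{Hai13,MW13} gives
\begin{equation}\label{eq:Hain}
\Omega_g=\lambda_g\frac{\Theta^g}{g!},\qquad \Theta=\frac12\sum_{i=0}^na_i^2\psi_i-\frac14\sum_{h,J}\Big(\sum_{j\in J}a_j\Big)^2\delta_h^J,
\end{equation}
where $\delta_h^J$ is the divisor of curves with a separating node and a genus $h$ side carrying the points~$J$. Thus $\Omega_g$ is a homogeneous polynomial of degree $2g$ in the $a_i$. If $a_n=0$, then $\Theta$ and $\Omega_g$ are pulled back by the map forgetting the $n$-th point.

\medskip

For $I\sqcup J=[n]$ and $g_1+g_2=g$, let $\sigma\colon\oM_{g_1,|I|+2}\times\oM_{g_2,|J|+1}\to\oM_{g,n+1}$ be the gluing map that places the points $\{0\}\cup I$ on the first component. Let $\psi'$ and $\psi''$ be the psi classes at the node on the first and second component. The splitting property \cite{BSSZ15,Bur15} is
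\begin{equation}\label{eq:splitting}
\sigma^*\Omega_g(a_0,\ldots,a_n)=\Omega_{g_1}(b,a_0,a_I)\times\Omega_{g_2}(-b,a_J),\qquad b:=\sum_{j\in J}a_j.
\end{equation}

\medskip

A rank one \emph{F-CohFT} is a family of even classes $c_{g,n+1}\in H^*(\oM_{g,n+1})$ with $c_{0,3}=1$ that are symmetric in the points $1,\ldots,n$, are pulled back by the maps forgetting these points, and factorize under the maps $\sigma$. A \emph{partial CohFT} has the same properties with no distinguished point. For $G\in\mbC^*$ and $R(z)=\exp(\sum_{l\ge1}r_lz^l)$, the F-CohFT of \cite[Section~4]{ABLR23} is
$$
R.c^{\triv,G}_{g,n+1}=G^g\sum_\Gamma\frac{\xi_{\Gamma*}}{|\mathrm{Aut}\,\Gamma|}\left(\frac{R(-\psi_0)}{\prod_{i=1}^nR(\psi_i)}\prod_{\text{vertices}}e^{\sum_lr_l\kappa_l}\prod_{\text{edges}}\frac{1-R(\psi')^{-1}R(-\psi'')}{\psi'+\psi''}\right).
$$
The sum is over stable trees, $\xi_\Gamma$ is the gluing map, and $\psi'$ is on the side of the point $0$. Give $r_l$ degree $l$. Then $[R.c^{\triv,1}]_l$ is a homogeneous polynomial of degree $l$ in $r_1,\ldots,r_l$, whose coefficients are rational classes. The coefficient of $r_l$ is
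\begin{equation}\label{eq:theta}
\theta_l=\kappa_l+(-1)^l\psi_0^l-\sum_{k=1}^n\psi_k^l+\sum_\sigma\sum_{\substack{i+j=l-1\\ i,j\ge0}}(-1)^j\sigma_*\big((\psi')^i(\psi'')^j\big).
\end{equation}

\medskip

For a family of classes $\omega=\{\omega_{g,n+1}\}$, symmetric in $1,\ldots,n$, let $\Phi(\omega)$ be the differential polynomial with symbols
$$
\Phi(\omega)_n:=\sum_{g\ge0}\eps^{2g}\int_{\oM_{g,n+1}}\Omega_g(a_0,\ldots,a_n)\,\omega_{g,n+1},\qquad n\ge1,
$$
and with no constant term. The \emph{DR hierarchy} of an F-CohFT $c$ \cite{Bur15,ABLR21} is the deformation $\frac{\d u}{\d t_d}=\d_xP_d$ of the Riemann hierarchy given by
$$
(P_d)_n:=\sum_{g\ge0}\eps^{2g}\int_{\oM_{g,n+2}}\psi_{n+1}^d\,\Omega_g(a_0,\ldots,a_n,0)\,c_{g,n+2}.
$$
Its \emph{densities} are $g_d:=\Phi(\psi_0^dc)$, $d\ge0$. For a partial CohFT we have $P_d=\frac{\delta\og_d}{\delta u}$. Forgetting the last point gives $P_0=u$ and the dilaton equation
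\begin{equation}\label{eq:dilaton}
P_1=\cD\,\Phi(c),\qquad\cD:=\sum_{k\ge0}(k+1)u_k\frac{\d}{\d u_k}-1.
\end{equation}
The operator $\cD$ multiplies a term of genus $g$ with $n$ factors by $2g+n-1$.

\medskip

For $c=1$ the DR hierarchy is the KdV hierarchy. By \cite[Theorem~3.3 and Section~4.1]{BR16}, its densities satisfy
\begin{equation}\label{eq:recursion}
\d_x\cD g_{d+1}=D_{uu_1+\eps^2u_3/12}\,(g_d),\qquad d\ge-1,\qquad g_{-1}:=u.
\end{equation}

\section{The KdV densities and the Brownian bridge}\label{section:KdV}

In this section and the next one, $\eps=1$ in the proofs, and $g_d=\Phi(\psi_0^d)$ are the KdV densities. Put $g_{-2}:=1$ and
$$
H(z):=\sum_{d\ge-2}g_dz^{d+2}.
$$
For dimension reasons, a term of genus $g$ with $n$ factors appears in $H(z)$ with $z^{g+n}$. Let $C$ be the function on the circle $\mathbb R/\mathbb Z$ given by
$$
C(t):=\sum_{k\ge1}\frac{\cos2\pi kt}{2\pi^2k^2}=\frac1{12}-\frac{t(1-t)}2,\qquad 0\le t\le1.
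$$

\begin{proposition}\label{proposition:torus}
The symbols of $H(z)$ are
$$
H(z)_n=z^n\int_{[0,1]^n}e^{zW}dt_1\cdots dt_n,\qquad W:=\frac12\sum_{i,j=1}^na_ia_jC(t_i-t_j).
$$
\end{proposition}

\begin{proof}
By homogeneity we may set $z=1$. Let $A:=\sum_{i=1}^na_i$. Summed over $d$, equation~\eqref{eq:recursion} says that the symbols $I_n:=H(1)_n$ satisfy
\begin{equation}\label{eq:symbol recursion}
A\Big(\sum_ia_i\frac{\d}{\d a_i}+n-1\Big)I_n=\frac1{12}\sum_ia_i^3\,I_n+\sum_{i<j}(a_i+a_j)I_{n-1}(a_i+a_j,a_{[n]\setminus\{i,j\}}).
\end{equation}
This determines all $I_n$, $n\ge1$, from $I_1(0)=1$, by induction on $n$ and on the degree. So it suffices to check~\eqref{eq:symbol recursion} for $I_n=\int e^W$, with real $a_i$.

\medskip

The derivative $C'$ is the sawtooth function, equal to $t-\frac12$ on $(0,1)$; set $C'(0):=0$. For distinct $t_1,\ldots,t_n$, put
$$
f(t):=\sum_ja_jC'(t-t_j),\qquad v_i:=f(t_i).
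$$
Then $\frac{\d W}{\d t_i}=a_iv_i$, and $\int_0^1f^2dt=2W$ by Parseval's identity. The function $f$ has slope $A$ and jumps from $v_i+\frac{a_i}2$ to $v_i-\frac{a_i}2$ at $t_i$. The total change of $f^3$ around the circle is zero, so $3A\int_0^1f^2dt=\sum_i(3a_iv_i^2+\frac14a_i^3)$. That is,
\begin{equation}\label{eq:cubic}
\sum_ia_iv_i^2=2AW-\frac1{12}\sum_ia_i^3.
\end{equation}
As a function of $t_i$, the quantity $v_i$ has slope $A-a_i$ and jumps by $-a_j$ at each $t_j$, $j\ne i$. The total change of $v_ie^W$ as $t_i$ goes around the circle is also zero. Integrating over the other variables, we get
$$
\int(A-a_i+a_iv_i^2)\,e^W=\sum_{j\ne i}a_j\,I_{n-1}(a_i+a_j,a_{[n]\setminus\{i,j\}}).
$$
Sum over $i$ and use~\eqref{eq:cubic}. Since $\sum_ia_i\frac{\d}{\d a_i}e^W=2We^W$, the result is~\eqref{eq:symbol recursion}.
\end{proof}

\medskip

The function $C(t-s)$ is the covariance of the Brownian bridge minus its mean value,
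$$
X_t=\sum_{k\ge1}\frac{\xi_k\cos2\pi kt+\eta_k\sin2\pi kt}{\sqrt2\,\pi k},
$$
where the $\xi_k,\eta_k$ are independent standard Gaussian variables. Write $\langle\cdot\rangle$ for the expectation, and put $\mu_k:=\int_0^1X_t^kdt$.

\begin{corollary}\label{corollary:average}
As a formal series,
$$
H(z)=\Big\langle\exp\Big(z\sum_{k\ge0}z^{k/2}\mu_k\frac{u_k}{k!}\Big)\Big\rangle.
$$
Consequently $H(z)\in e^{zu}\cB[[z]]$, and for $g\ge1$ we have
\begin{equation}\label{eq:sine}
\Coef_{z^{2g}u_2^g}\big(H(z)H(-z)\big)=\rho_g:=\frac{(2g-1)|B_{2g}|}{(2g)!}.
\end{equation}
\end{corollary}

\begin{proof}
The $n$-th symbol of the average is $z^n\int\big\langle e^{\sqrt z\sum_ia_iX_{t_i}}\big\rangle=z^n\int e^{zW}$, which proves the formula. Since $\mu_0=1$ and $\mu_1=0$, we have $H(z)\in e^{zu}\cB[[z]]$. Now set all variables other than $u_2$ to zero, and put $w^2:=z^2u_2$. As $\mu_2=\sum_k(\xi_k^2+\eta_k^2)/(2\pi k)^2$, both $H(z)$ and $H(-z)$ become
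$$
\big\langle e^{w^2\mu_2/2}\big\rangle=\prod_{k\ge1}\Big(1-\frac{w^2}{(2\pi k)^2}\Big)^{-1}=\frac{w/2}{\sin(w/2)}.
$$
The square of this function is $(1-w\frac d{dw})\big(\frac w2\cot\frac w2\big)$, and $\frac w2\cot\frac w2=1-\sum_{g\ge1}\frac{|B_{2g}|}{(2g)!}w^{2g}$.
\end{proof}

\section{Conservation laws and F-CohFTs}\label{section:F}

A flow $\frac{\d u}{\d t}=\d_xP$ with $P=\frac{u^2}2+O(\eps)$ of degree $0$ is in \emph{normal form} \cite{ALM15a} if the coefficients of $\eps^k$, $k\ge2$, in $P$ do not involve $u_x$.

\begin{theorem}[{\cite[Theorem~4.4]{BR25}}]\label{theorem:F}
Let $G\in\mbC^*$ and $R(z)=\exp(\sum_{l\ge1}r_lz^l)$. The DR hierarchy of $\{R.c^{\triv,G}_{g,n+1}\}$ has the following properties.
\begin{enumerate}
\item Its first flow is in normal form, with
$$
P_1=\frac{u^2}2+\sum_{g\ge1}\eps^{2g}G^g\sum_{\lambda\in\cP_{2g},\,\lambda_i\ge2}c_\lambda u_\lambda.
$$
Here $c_\lambda\in\mbQ[r_1,\ldots,r_{g+l(\lambda)-2}]$ is homogeneous of degree $g+l(\lambda)-2$, where $\deg r_l=l$.

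\smallskip

\item We have $c_2=\frac1{12}$ and, for $g\ge2$,
\begin{align*}
c_{2g}&\in\alpha_gr_{g-1}+\mbQ[r_1,\ldots,r_{g-2}],&\alpha_g&=\frac{2g}{4^g(2g+1)!!},\\
c_{(2^g)}&\in\beta_gr_{2g-2}+\mbQ[r_1,\ldots,r_{2g-3}],&\beta_g&=(3g-1)(2g-1)\frac{|B_{2g}|}{(2g)!},\\
c_{(4,2^{g-2})}&\in\gamma_gr_{2g-3}+\mbQ[r_1,\ldots,r_{2g-4}],&\gamma_g&=\frac{(3g-2)|B_{2g}|}{8(2g-3)!}.
\end{align*}
\end{enumerate}
\end{theorem}

Since $\alpha_g\ne0$, the coefficients of $\eps^2u_2,\eps^4u_4,\ldots$ in $P_1$ take every sequence of constant values with nonzero first term exactly once. For the proof, put
$$
F_l:=\Phi(\theta_l),\qquad V(z):=z^{-1}L(H(z))^\dagger\big(H(-z)\big).
$$

\begin{lemma}\label{lemma:bilinear}
For $l\ge1$ we have $F_l=\Coef_{z^{l+2}}V(z)$.
\end{lemma}

\begin{proof}
The right-hand side is the sum of the terms $(-1)^jL(g_i)^\dagger(g_j)$ with $i+j=l-1$, $i\ge-1$ and $j\ge-2$. We compute their symbols by~\eqref{eq:adjoint}. For $i\ge0$, the factor $(g_i)_{|I|+1}(a_0,a_I)$ is the sum over $g_1$ of the integrals of $\Omega_{g_1}(b,a_0,a_I)$, with $\psi^i$ placed at the point of weight $b=\sum_{j\in J}a_j$. Compare with~\eqref{eq:theta}:
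\begin{itemize}
\item If $j=-2$, then $J=\emptyset$ and $b=0$. Forgetting the point of weight $0$ turns $\psi^{l+1}$ into $\kappa_l$.
\item If $j=-1$, then $J=\{k\}$ and $b=a_k$. We obtain $-\sum_k\psi_k^l$.
\item If $i=-1$, the term is $(-1)^lg_l$, which corresponds to $(-1)^l\psi_0^l$.
\item If $i,j\ge0$, then by~\eqref{eq:splitting} we obtain $(-1)^j\sum_\sigma\sigma_*\big((\psi')^i(\psi'')^j\big)$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:F}]
The factors $\eps^{2g}G^g$ record the genus, so we set $\eps=G=1$.

\medskip

{\it 1}. By~\eqref{eq:dilaton}, it suffices to study $\Phi(c)$ for $c=R.c^{\triv,1}$. In genus $0$ we have $c=1$, which contributes $\frac{u^2}2$. Let $g\ge1$, and let $\pi$ forget the $n$-th point. On a fibre of $\pi$, the class $\psi_n$ has degree $2g-2+n$, while $\psi_i$ and $\delta_0^{\{i,n\}}$ have degree $1$ for $0\le i<n$. So~\eqref{eq:Hain} gives
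$$
\pi_*\Theta=\frac12\Big((2g-2+n)a_n^2+\sum_{i=0}^{n-1}\big(a_i^2-(a_i+a_n)^2\big)\Big)=g\,a_n^2.
$$
Hence, as a polynomial in $a_1,\ldots,a_n$, we have $\Theta=\pi^*\Theta'+a_n\Xi+O(a_n^2)$ with $\pi_*\Xi=0$. By the projection formula, $\pi_*(\Theta^g)=O(a_n^2)$. Since $\lambda_gc_{g,n+1}$ is a pull-back, $\int\Omega_gc_{g,n+1}$ is divisible by $a_n^2$, and by symmetry by each of $a_1^2,\ldots,a_n^2$. Thus only monomials from $\cB$ occur. For dimension reasons only $[c]_{g+n-2}$ contributes to this integral, which gives the assertion on $c_\lambda$.

\medskip

{\it 2}. By Proposition~\ref{proposition:torus}, $H(z)_1=ze^{za^2/24}$, so $c_2=2\cdot\frac1{24}$. By Part~1 and~\eqref{eq:theta}, $F_l\in\cB$, and $c_\lambda$ has the required shape, where the coefficient of $r_l$, $l=g+l(\lambda)-2$, is
\begin{equation}\label{eq:linear coefficient}
(2g+l(\lambda)-1)\,\Coef_{u_\lambda}F_l.
\end{equation}

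By~\eqref{eq:adjoint} and Proposition~\ref{proposition:torus}, the first symbol of $V(z)$ is
$$
z^{-1}\big(H(z)_2(-a,a)+H(z)_1(-a)\,H(-z)_1(a)\big)=z\int_0^1e^{za^2t(1-t)/2}dt-z.
$$
So Lemma~\ref{lemma:bilinear} and the beta integral give
$$
\Coef_{u_{2g}}F_{g-1}=\frac1{2^gg!}\cdot\frac{(g!)^2}{(2g+1)!}=\frac1{4^g(2g+1)!!}.
$$

Next, put $S:=H(z)H(-z)$. By Corollary~\ref{corollary:average}, $S\in\cB[[z]]$ and $L(H(z))(1)=\frac{\d H(z)}{\d u}=zH(z)$. Integration by parts and the Leibniz rule give
$$
\int V(z)\,dx=\int S\,dx,\qquad z\big(V(z)-V(-z)\big)=\frac\delta{\delta u}\int S\,dx.
$$
Take the coefficient of $z^{2g}$ in both identities. Its left-hand sides are $\int F_{2g-2}\,dx$ and $2F_{2g-3}$. By~\eqref{eq:top} and~\eqref{eq:sine},
$$
\Coef_{u_2^g}F_{2g-2}=\rho_g,\qquad\Coef_{u_4u_2^{g-2}}F_{2g-3}=\frac{g(g-1)}2\rho_g=\frac{|B_{2g}|}{8(2g-3)!}.
$$
The factors in~\eqref{eq:linear coefficient} for our three monomials are $2g$, $3g-1$ and $3g-2$. This yields $\alpha_g$, $\beta_g$ and~$\gamma_g$.
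\end{proof}

\section{Tau-symmetric deformations and partial CohFTs}

\subsection{The DR hierarchies of the Hodge classes}\label{subsection:Hodge}

A Hamiltonian deformation $\frac{\d u}{\d t_d}=K\frac{\delta\oh_d}{\delta u}$ of the Riemann hierarchy is \emph{special} if $K=\d_x$ and $\frac{\d\oh_1}{\d u}=\oh_0$. It is in \emph{generalized standard form} if $K=\d_x$ and
$$
\oh_1=\int\Big(\frac{u^3}6+\eps^2a\,u_x^2+\sum_{k\ge4}\eps^k\sum_{\lambda\in\cP'_k}a_\lambda u_\lambda\Big)dx,\qquad a,a_\lambda\in\mbC,
$$
and in \emph{standard form} if, in addition, only even $k$ occur. The $a_\lambda$ are determined by $\oh_1$, because a nonzero total derivative is linear in its highest variable $u_k$.

\begin{lemma}\label{lemma:standard}
Let $\of$ be a local functional of degree $k\ge3$ with $\frac{\delta\of}{\delta u}\in\cB$. Then $\of=\int\sum_{\lambda\in\cP'_k}a_\lambda u_\lambda\,dx$ for some constants $a_\lambda$. They are rational if $f$ has rational coefficients.
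\end{lemma}

\begin{proof}
We may assume that all monomials of $f$ have $n$ factors. By~\eqref{eq:adjoint}, the symbol of $\frac{\delta\of}{\delta u}$ is the restriction $\varphi$ of $f_n$ to the hyperplane $a_1+\cdots+a_n=0$, so $\varphi$ determines $\of$. If $n=1$, then $\of=0$. If $n=2$, then $\of$ is zero for odd $k$ and a multiple of $\int u_{k/2}^2dx$ for even $k$.

Let $n\ge3$. By hypothesis and symmetry, $\varphi$ is divisible by every $a_i^2$, and these are pairwise coprime on the hyperplane. So $\varphi$ is the restriction of $(a_1\cdots a_n)^2$ times a symmetric polynomial, that is, $\of$ has a density in $\cB$. If a monomial $u_\lambda\in\cB$ has $\lambda_1>\lambda_2$, then $\d_x(u_{\lambda_1-1}u_{\lambda_2}\cdots u_{\lambda_n})$ is a positive multiple of $u_\lambda$ plus monomials in $\cB$ with largest index $\lambda_1-1$. Induction on $\lambda_1$ removes all such monomials. Every step is defined over $\mbQ$.
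\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{BR25}}]\label{theorem:partial}
Let $G\in\mbC^*$, let $\mbE$ be the Hodge bundle, and consider the partial CohFT $c_{g,n}=G^g\exp\big(\sum_{i\ge1}s_i\Ch_{2i-1}(\mbE)\big)$.
\begin{enumerate}
\item Its DR hierarchy is special and in standard form, with
$$
\og_1=\int\Big(\frac{u^3}6-\frac{\eps^2G}{24}u_x^2+\sum_{g\ge2}\eps^{2g}G^g\sum_{\lambda\in\cP'_{2g}}a_\lambda u_\lambda\Big)dx.
$$

\item For $\lambda\in\cP'_{2g}$, the coefficient $a_\lambda\in\mbQ[s_1,\ldots,s_{\lfloor(g-2+l(\lambda))/2\rfloor}]$ is homogeneous of degree $g-3+l(\lambda)$, where $\deg s_i=2i-1$. Moreover,
$$
a_{(2^g)}\in(-1)^g\frac{(3g-2)|B_{2g-2}||B_{2g}|}{4g((2g-2)!)^2}s_{g-1}+\mbQ[s_1,\ldots,s_{g-2}].
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The exponentiated form of Mumford's formula \cite{Mum83,FP00} says that $\lambda_gc_{g,n+1}=\lambda_gR.c^{\triv,G}_{g,n+1}$ for
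$$
r_{2i-1}=\frac{B_{2i}}{(2i)!}s_i,\qquad r_{2i}=0.
$$
So $\frac{\delta\og_1}{\delta u}=P_1$ is given by Theorem~\ref{theorem:F}. The value $c_2=\frac1{12}$ gives the genus one term of $\og_1$. For $g\ge2$, apply Lemma~\ref{lemma:standard} to the coefficient of each monomial in the $s_i$. This gives the form of $\og_1$, and hence $\frac{\d\og_1}{\d u}=\int\frac{u^2}2dx=\og_0$. The variational derivative removes one factor, so $a_\lambda$ has degree $g+(l(\lambda)-1)-2$, which also bounds the indices of the $s_i$ in it. Finally, $a_{(2^g)}=\frac{c_{(4,2^{g-2})}}{g(g-1)}$ by~\eqref{eq:top}. Its coefficient of $s_{g-1}$ is therefore $\frac{\gamma_g}{g(g-1)}\frac{B_{2g-2}}{(2g-2)!}$, which is the stated number.
\end{proof}

Thus the coefficients of $\eps^2u_x^2$ and $\eps^{2g}u_2^g$, $g\ge2$, take every sequence of values with nonzero first term exactly once.

\subsection{The generalized standard form}\label{subsection:generalized}

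Consider a Hamiltonian deformation with a Poisson operator $K=\d_x+O(\eps)$ of degree $1$ and densities $h_d=\frac{u^{d+2}}{(d+2)!}+O(\eps)$ of degree $0$, and put $h_{-1}:=u$. It is \emph{tau-symmetric} if
$$
\frac{\d h_{p-1}}{\d t_q}=\frac{\d h_{q-1}}{\d t_p}\quad(p,q\ge0),\qquad K(1)=0,\qquad K\frac{\delta\oh_0}{\delta u}=u_x.
$$
Its first flow is then $Q=\d_xh_0$. The \emph{normal Miura transformations} $\tu=u+\d_x^2Y$, with $Y\in\hcA_u$ of degree $-2$, form a group and preserve tau-symmetry \cite[Lemma~4.3]{DLYZ16}.

\begin{theorem}[{\cite[Theorem~3.8]{BR25}}]\label{theorem:generalized}
Exactly one normal Miura transformation takes a given tau-symmetric deformation to the generalized standard form.
\end{theorem}

The proof in \cite{BR25} first normalizes $K$ by the Darboux theorem \cite{Get02}. We normalize the flow instead, and $K=\d_x$ follows. The argument with the degree in $u_x$ goes back to \cite{LZ06,ALM15a,DLYZ16}.

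\begin{proof}
We use two standard facts \cite[Chapter~7]{Olv93}. A change of variable takes $K$ to $\tK=L(\tu)\circ K\circ L(\tu)^\dagger$. A Hamiltonian flow $Q$ preserves $K$:
\begin{equation}\label{eq:invariance}
D_Q(K)=L(Q)\circ K+K\circ L(Q)^\dagger.
\end{equation}
Put $T:=D_{uu_x}-u\d_x$. This derivation is $\mbC[[u]]$-linear, and the Leibniz rule gives
\begin{equation}\label{eq:T}
T(u_\lambda)=\nu_\lambda u_xu_\lambda+(\text{terms of degree}\le m_1(\lambda)\text{ in }u_x),\qquad\nu_\lambda:=|\lambda|+l(\lambda)-m_1(\lambda)\ge|\lambda|.
\end{equation}
A transformation $\tu=u+\eps^k\d_xf+O(\eps^{k+1})$ that preserves the conservation law form changes the flux of the first flow by $\eps^kT(f)+O(\eps^{k+1})$.

\medskip

\underline{Uniqueness}. In generalized standard form the flux does not involve $u_x$. If $f\ne0$ has positive degree, then $T(f)$ involves $u_x$, by~\eqref{eq:T} applied to the terms of $f$ of top degree in $u_x$. So no nontrivial normal transformation relates two such forms.

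\medskip

\underline{Constant coefficients}. Skew-symmetry and $K(1)=0$ give $K=\d_x+\d_x\circ M\circ\d_x$ with $M^\dagger=-M$. Then $M=O(\eps^2)$ and $\int M(1)\,dx=0$, so $\zeta:=K(x)=1+\d_x^2Z$ for some $Z$ of degree $-2$. For $\tu=u+\d_x^2Y$ we have $L(\tu)^\dagger(x)=x$, and hence $\tK(x)=1+\d_x^2(Z+D_\zeta Y)$. As $D_\zeta=\frac\d{\d u}+O(\eps)$, we can solve $D_\zeta Y=-Z$ order by order. So we may assume $K(x)=1$. Apply both sides of~\eqref{eq:invariance} to the function $x$. Since $L(Q)^\dagger(x)=-\frac{\delta\oh_0}{\delta u}$, we obtain $0=\frac{\d Q}{\d u}-u_x$. Thus $h_0-\frac{u^2}2$ has constant coefficients.

\medskip

\underline{The flow}. By~\eqref{eq:T} and descending induction on the degree in $u_x$, we can remove $u_x$ from the coefficients of $\eps^2,\eps^3,\ldots$ in the flux, by transformations whose generators have constant coefficients. They commute with $\frac\d{\d u}$, so the coefficients of the flux stay constant. We obtain $\tu=u+\d_xf$ with $f=O(\eps^2)$ and $\frac{\d f}{\d u}=0$, after which the flux, written in the letter $u$, is
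$$
P=\frac{u^2}2+\sum_{k\ge1}\eps^kp_k,\qquad p_1\in\mbC u_x,\qquad p_k\in\cB\quad(k\ge2).
$$

\medskip

\underline{The operator}. Suppose that $\tK=\d_x+\eps^kN+O(\eps^{k+1})$ with $N\ne0$, $k\ge1$. The coefficient of $\eps^k$ in~\eqref{eq:invariance} reads
$$
D_{uu_x}(N)-\d_x\circ u\circ N+N\circ u\d_x=\d_x\circ\big(L(p_k)-L(p_k)^\dagger\big)\circ\d_x.
$$
The right-hand side does not involve $u_x$. The left-hand side takes a term $e(u)u_\lambda\d_x^j$ of $N$ to $(\nu_\lambda+j-1)\,e(u)u_xu_\lambda\d_x^j$ plus terms of lower degree in $u_x$, and $\nu_\lambda+j-1\ge|\lambda|+j-1=k>0$. The terms of top degree in $u_x$ give a contradiction. So $\tK=\d_x$, and $P$ is the variational derivative of the new $\oh_1$. Then $p_1=0$, since local functionals of degree $1$ vanish, and Lemma~\ref{lemma:standard} gives the generalized standard form.

\medskip

\underline{Normality}. We have $L(\tu)^\dagger(x)=x-\frac{\delta\of}{\delta u}$ and $L(\tu)(1)=1$. Therefore $1=\tK(x)=1-L(\tu)K\frac{\delta\of}{\delta u}$. The lowest order in $\eps$ shows that $\frac{\delta\of}{\delta u}=0$. So $f$ is a total derivative, and the transformation is normal.
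\end{proof}

\medskip

\noindent{\bf Conclusions and future directions.} Lemma~\ref{lemma:bilinear} and Proposition~\ref{proposition:torus} give the term linear in the $r_l$ of every coefficient $c_\lambda$, and not only of the three families in Theorem~\ref{theorem:F}. It would be interesting to have a Gaussian formula for the densities of an arbitrary $R$-matrix, which would also give the nonlinear terms.

\end{document}
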